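\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\cl}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Prescribing the magnetic Steklov spectrum on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceki\'c and Siffert showed that the eigenvalues of the magnetic Dirichlet-to-Neumann map of a surface split into branches with complete asymptotic expansions. We prove the converse. On any compact connected Riemannian surface, every sequence with expansions of this form is exactly the spectrum, multiplicities included, for some smooth magnetic and electric potentials. We deduce a necessary and sufficient condition for two sets of boundary invariants to belong to isospectral surfaces. In particular, the Steklov spectrum of the unit disk occurs with every genus and every number of boundary components.
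\end{abstract}
\maketitle

\section{Introduction}

A basic problem of spectral theory is to describe the sequences that occur as spectra of a given class of operators. For the Dirichlet Sturm--Liouville problem, the only restrictions are simplicity and the asymptotics \cite{PT}. We prove a result of this kind for the magnetic Steklov problem on surfaces, and apply it to the inverse spectral problem.

Let $(M,g)$ be a smooth, compact, connected, oriented Riemannian surface with boundary components $N_1,\dots,N_m$, $m\geq1$, of lengths $\ell_1,\dots,\ell_m$. By \emph{potentials} we mean a smooth purely imaginary $1$-form $A$ and a smooth real function $q$ such that the Dirichlet problem for $d_A^*d_A+q$ is uniquely solvable, where $d_A=d+A$. The \emph{Dirichlet-to-Neumann (DN) map} $\Lambda_{g,A,q}$ sends the boundary value of a solution $u$ of $(d_A^*d_A+q)u=0$ to $d_Au(\nu)$, where $\nu$ is the outer unit normal.

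\subsection{Spectral asymptotics and their converse}
A \emph{boundary datum} is a list $\mc D=(\ell_j,\alpha_j,\tau_j^+,\tau_j^-)_{j=1}^m$, where $\alpha_j\in\mathbb R/\mathbb Z$ and the $\tau_j^\pm\in t^{-1}\mathbb R[[t^{-1}]]$ are formal series. Put
\[
\Xi_j:=\frac{2\pi}{\ell_j}(\mathbb Z+\alpha_j),\qquad \Xi:=\Xi_1\sqcup\dots\sqcup\Xi_m .
\]
A family of real numbers $(\mu_\xi)_{\xi\in\Xi}$ is \emph{$\mc D$-admissible} if it has the asymptotic expansions
\[
\mu_\xi\sim|\xi|+\tau_j^\pm(|\xi|),\qquad \xi\in\Xi_j,\quad \xi\to\pm\infty .
\]

Ceki\'c and Siffert \cite[Theorem A]{CS} attach to $(g,A,q)$ a boundary datum $\mc D$, with $\alpha_j=\frac1{2\pi i}\int_{N_j}A$, and prove that $\Spec(\Lambda_{g,A,q})$ can be enumerated as a $\mc D$-admissible family. The datum is read off from a normal form of the full symbol, and depends only on the jets of $g,A,q$ at $\partial M$. Our $\tau_j^\pm$ is their series $\sum_{k\geq2}b_k^{(j)}(\pm1)|n|^{1-k}$, re-expanded in $|\xi|^{-1}$. Their theorem extends \cite{R,E,GPPS,LS}. Our main result is that the spectrum obeys no other constraint.

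\begin{main}\label{A}
Let $(M,g)$ be as above, let $\mc D$ be any boundary datum with lengths $\ell_1,\dots,\ell_m$, and let $(\mu_\xi)_{\xi\in\Xi}$ be any $\mc D$-admissible family. Then there are potentials $A,q$ with boundary datum $\mc D$ such that, as multisets,
\[
\Spec(\Lambda_{g,A,q})=\{\mu_\xi\mid\xi\in\Xi\}.
\]
\end{main}

Nothing is assumed about the metric, the topology, the multiplicities or the gaps between the $\mu_\xi$. The closest earlier results known to us concern finitely many eigenvalues. Jammes \cite{J}, following Colin de Verdi\`ere \cite{CdV}, prescribed a finite part of the Steklov spectrum in dimension at least three. He also showed that on surfaces the multiplicities are bounded when $A=0$, $q=0$. For Schr\"odinger operators, it was observed in \cite{CT} that a magnetic field removes such bounds.

\subsection{Spectral inverse problem}
For a formal series $\tau$, let $\Sigma_\tau(\mc D)$ be the multiset union of the progressions $\pm\Xi_j$ over all pairs $(j,\pm)$ with $\tau_j^\pm=\tau$. To \emph{reverse} a component means to replace $(\alpha_j,\tau_j^+,\tau_j^-)$ by $(-\alpha_j,\tau_j^-,\tau_j^+)$.

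\begin{main}\label{B}
Let $(M,g)$ and $(M',g')$ be surfaces as above, and let $\mc D$ and $\mc D'$ be boundary data with their respective boundary lengths.
\begin{enumerate}
\item[1.] There are potentials with data $\mc D$ and $\mc D'$ such that $\Spec(\Lambda_{g,A,q})=\Spec(\Lambda_{g',A',q'})$ if and only if $\Sigma_\tau(\mc D)=\Sigma_\tau(\mc D')$ for every $\tau$.
\item[2.] Suppose that within each datum the lengths are distinct, and that $\alpha_j\neq\pm\frac14$ whenever $\tau_j^+=\tau_j^-$. Then the condition in Item 1 holds if and only if $\mc D=\mc D'$ up to relabelling and reversing components.
\end{enumerate}
\end{main}

Item 1 is the counterpart, for equality of spectra, of \cite[Theorem C, Item 1]{CS}, which compares spectra up to errors tending to zero. Item 2 recovers all coefficients of the expansions, under slightly weaker assumptions than those of \cite[Theorem C, Item 2]{CS}. This answers a question in \cite[\S1.5]{CS}.

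Taking $\ell_j=2\pi/m$, $\alpha_j=j/m$ and $\mu_\xi=|\xi|$ in Theorem \ref{A} gives the following.

\begin{main}\label{C}
If the $m$ boundary components of $(M,g)$ all have length $2\pi/m$, then there are potentials with $\Spec(\Lambda_{g,A,q})=\{0,1,1,2,2,\dots\}$, the Steklov spectrum of the unit disk.
\end{main}

In \cite[\S5.4]{CS}, surfaces with different numbers of boundary components were shown to have spectra agreeing up to $\mc O(n^{-\infty})$. Theorem \ref{C} removes the error. For $A=0$, $q=0$, in contrast, the spectrum determines the number of boundary components, and it determines the disk \cite{E,GPPS} and round annuli \cite{JW} among smooth planar domains. Isospectral examples in that setting have been built by Sunada's method \cite{GHW,HST}. For magnetic uniqueness results with Anosov boundary, see \cite{DF}.

\subsection{Proof ideas}
We start from a rotation invariant model with the right expansions, and must correct infinitely many rapidly decaying errors. Three mechanisms are used.

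A small resonant disk in the interior changes the DN map by an almost arbitrary compact form. This handles the low eigenvalues.

A potential of frequency $k$ at depth $1/k$ moves the eigenvalue near $n$ at second order, by an amount with a pole at $k=2n$. Inverting the resulting discrete Hilbert transform gives control of individual high eigenvalues.

Finally, a potential of frequency close to $n$ lets the eigenfunction of frequency $n$ leak into low modes, which cross the surface. This controls the coupling between nearly equal eigenvalues, and hence multiplicities.

As in \cite{CdV}, we prescribe the matrices of the operator on spectral subspaces and conclude by a fixed point theorem.

\subsection{Perspectives}
Our potentials are neither small nor analytic, and we use both $A$ and $q$. We do not characterise the spectra with $q=0$. Example \ref{ex} shows, however, that neither the genus nor the number of boundary components is determined in that class.

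\subsection{Organization of the paper}
Section \ref{s2} sets up the model, and Section \ref{s3} treats the interior. The perturbation near the boundary is defined in Section \ref{s4} and analysed in Section \ref{s5}, where Theorem \ref{A} is proved. Section \ref{s6} proves Theorem \ref{B}.

\section{Preliminaries}\label{s2}

We write $\la t\ra=1+|t|$, and $C,c$ denote positive constants. The \emph{DN form} is the energy $\int(|d_Au|^2+q|u|^2)\,dV$ of the solution with given boundary value. We view it as a Hermitian map $H^{1/2}\to H^{-1/2}$. It is unchanged if $g$ is changed conformally while $q\,dV$ is kept fixed. So is the DN map, if the conformal factor is $1$ on the boundary.

\subsection{The model}
By Borel's lemma, the Cauchy--Riemann equation for $x+iy$ can be solved to infinite order at $N_j$, with boundary value the arclength. After a conformal change that is trivial on $\partial M$, we therefore have collar coordinates $(x,y)\in(\mathbb R/\ell_j\mathbb Z)\times[0,y_0]$ with
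\begin{equation}\label{coord}
g=dx^2+dy^2+\mc O(y^\infty),\qquad dV=dx\,dy .
\end{equation}
Fix real representatives $\alpha_j$. Let $D=-i\partial_x+2\pi\alpha_j/\ell_j$ on $N_j$, and let $(e_\xi)_{\xi\in\Xi}$ be the orthonormal basis of exponentials with $De_\xi=\xi e_\xi$. We call the elements of $\Xi$ \emph{modes}, and often omit the index $j$. For the potentials $A_0=i(2\pi\alpha/\ell+a(y))\,dx$ and $q_0=v(y)$, the equation in the mode $\xi$ is
\begin{equation}\label{ode}
u''=\big((\xi+a)^2+v\big)u .
\end{equation}

\begin{lemma}\label{model}
For small $y_0$ there are smooth real functions $a,v$ with $a(0)=0$, and solutions $u_\xi$ of \eqref{ode} with $u_\xi(0)=1$, such that:
\begin{enumerate}
\item[1.] $-u_\xi'/u_\xi=|\xi|+\mc O(1)$ uniformly for $\xi\in\mathbb R$, $y\in[0,y_0]$. Moreover, $u_\xi$ is holomorphic in the sectors $|\arg(\pm\xi)|<\pi/4$, where the same holds with $\pm\xi$ in place of $|\xi|$.
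\item[2.] The family $\lambda_\xi:=-u_\xi'(0)$ is $\mc D$-admissible.
\item[3.] If $\tau^+=\tau^-$, then $a=0$ and $u_\xi=u_{-\xi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\pm\xi$ and $-u_\xi'/u_\xi=z+\delta$. Then \eqref{ode} holds if
\[
\delta(y)=\int_y^{y_0}e^{-2z(y'-y)}(\pm2az+a^2+v-\delta^2)(y')\,dy' .
\]
Since $a(0)=0$, for small $y_0$ the right side is a contraction of $\{\sup|\delta|\leq1\}$, uniformly in the sector. This gives Item 1.

The Riccati equation for $\delta$ has the formal solution $\sum\delta_iz^{-i}$, with
\[
\delta_0=\pm a,\qquad 2\delta_1=\pm a'+v,\qquad 2\delta_{i+1}=\delta_i'-\sum_{l=0}^i\delta_l\delta_{i-l}\quad(i\geq1).
\]
The difference $e$ between $\delta$ and the partial sum up to $z^{-i}$ satisfies $e'=(2z+\mc O(1))e+\mc O(z^{-i})$. Hence $e(0)=\mc O(z^{-i})$ as $z\to+\infty$. Now $\delta_i$ equals $2^{-i}(\pm a^{(i)}+v^{(i-1)})$ plus a polynomial in lower derivatives. So we can choose the Taylor series of $a$ and $v$ recursively to produce $\tau^\pm$, with $a=0$ if $\tau^+=\tau^-$.
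\end{proof}

Put $\Lambda_0=\diag(\lambda_\xi)$ and $\bu_\xi=u_\xi(y)e_\xi(x)$. The solution of \eqref{ode} with Cauchy data $(0,1)$ is $s_\xi=u_\xi\int_0^yu_\xi^{-2}$. Uniformly in $\xi$,
\begin{equation}\label{us}
u_\xi=e^{-|\xi|y}(1+\mc O(y)),\qquad s_\xi=\frac{\sinh\xi y}{\xi}(1+\mc O(y)).
\end{equation}
The solution with Cauchy data $(1,-\sigma)$ is $\phi_\xi(y;\sigma):=u_\xi+(\lambda_\xi-\sigma)s_\xi$.

\subsection{A slowly varying weight}

\begin{lemma}\label{weight}
Every bounded, rapidly decaying function on $[1,\infty)$ has a positive, non-increasing, rapidly decaying majorant $w$ with the following properties. For all fixed $C\in\mathbb R$ and $c>0$, as $n\to\infty$,
\begin{equation}\label{w}
\sup_{k\geq1}w(k)(k/n)^Ce^{-cn/k}\leq w(n)(\log n)^{o(1)},
\end{equation}
and $w(k)/w(n)\to1$ uniformly for $|k-n|\leq2\sqrt n$.
\end{lemma}

\begin{proof}
Set $w(n)=\min_{\gamma\in\mathbb Z_{\geq0}}C_\gamma n^{-\gamma}$. If the $C_\gamma$ are large and grow fast enough, then $w$ is a majorant, and the minimising index $\gamma(n)$ tends to infinity but is eventually at most $\log\log\log n$. Both claims follow from $w(k)\leq w(n)(n/k)^{\gamma(n)}$.
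\end{proof}

\section{Density of Dirichlet-to-Neumann maps}\label{s3}

The notation of this section is local to it. In polar coordinates on the unit disk, let $\mathsf D=-i\partial_\vartheta+\frac12$. Its eigenvalues are $\xi\in\mathbb Z+\frac12$. For $\kappa\in\mathbb N$, let $\mathsf E_\kappa$ be the span of the eigenfunctions with $|\xi|<\kappa$.

\subsection{Resonant disks}

\begin{lemma}\label{disk}
There are rotation invariant potentials on the unit disk, equal to $(\frac i2d\vartheta,0)$ near the boundary, with the following properties. Let $Y_p$ be the DN map obtained after adding a small real $p\in C_c^\infty$ to $q$. Then $\ker(Y_0+|\mathsf D|)=\mathsf E_\kappa$, and the compression of $Y_p$ to $\mathsf E_\kappa$ is a submersion at $p=0$ into the Hermitian matrices.
\end{lemma}

\begin{proof}
Let $t=\log|z|$. By dilation we may work on any half-line $t\leq T+1$. Take $A=i(\frac12+a(t))d\vartheta$ and $q\,dV=v(t)\,dt\,d\vartheta$. Let $a=-\frac12$ for $t\leq-1$ and $a=\beta$ on $[0,T]$, where $\beta>\kappa$ is irrational. Let $v=0$ for $t\leq2$ and $v=-\omega^2$ on $[3,T]$. On $[T,T+1]$ we interpolate to $a=v=0$, in a way independent of $T$.

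The regular solution in the mode $\xi$ is the solution $R_\xi$ of \eqref{ode} equal to $e^{|\xi-1/2|t}$ for $t\leq-1$. We have $R_\xi(0)>0$ and $R_\xi'(0)\geq0$. So on $[0,2]$ it is a combination of $e^{\pm|\xi+\beta|t}$ in which the growing term is present. Comparing top exponents shows that, on every subinterval of $[0,2]$:
\begin{enumerate}
\item[(a)] the functions $R_\xi^2$, $\xi\in\mathbb Z+\frac12$, are linearly independent;
\item[(b)] the functions $R_\xi R_{\xi'}e^{i(\xi-\xi')\vartheta}$, $|\xi|,|\xi'|<\kappa$, are linearly independent.
\end{enumerate}

Under a variation $\dot v$, the direction $[R_\xi:R_\xi']\in\mathbb{RP}^1$ at a later time has derivative a non-zero multiple of $\int\dot vR_\xi^2$. By (a), under small changes of $v$ in $(1,2)$, the directions at $t=3$ for $|\xi|<\kappa$ fill an open subset of $(\mathbb{RP}^1)^{2\kappa}$.

On $[3,T]$ these directions move, in suitable angle variables, with speeds $(\omega^2-(\xi+\beta)^2)^{1/2}$. As functions of $\omega$ the speeds have distinct branch points. They are therefore rationally independent for all but countably many large $\omega$. By Kronecker's theorem we can choose $T$ and the change of $v$ so that $R_\xi'=-|\xi|R_\xi$ at $T+1$ for all $|\xi|<\kappa$.

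For large $|\xi|$ we have $R_\xi,R_\xi'>0$ throughout. By (a), a further small change of $v$ in $(0,1)$ keeps the equalities just obtained, and gives $R_\xi\neq0$ and $R_\xi'\neq-|\xi|R_\xi$ at $T+1$ for the finitely many remaining $\xi$. The eigenvalues of $Y_0$ are $(R_\xi'/R_\xi)(T+1)$, so the kernel is as claimed.

Finally, up to normalisation, the derivative of the compression of $Y_p$ consists of the integrals of $p$ against the functions in (b). Their independence survives small changes of $v$, so this derivative is onto.
\end{proof}

\subsection{The density theorem}

\begin{prop}\label{dense}
Let $M'$ be a compact connected Riemannian surface with boundary, and let smooth $A_0,q_0$ be given near $\partial M'$. Let $Q_W:H^{1/2}\to H^{-1/2}$ be a continuous family of Hermitian maps, indexed by a compact metric space. Suppose that each $Q_W$ differs by a compact map from the DN form of the Laplacian. Then for every $\delta>0$ there is a continuous family of potentials on $M'$, equal to $(A_0,q_0)$ near $\partial M'$, whose DN forms $Q_W'$ satisfy $\|Q'_W-Q_W\|<\delta$.
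\end{prop}

\begin{proof}
\emph{Step 1: a small hole.} Fix an isothermal disk $\{|z|\leq1\}$ in the interior. Extend $(A_0,q_0)$ to $M'\setminus\{z=0\}$ so that it equals $(\frac i2d\vartheta,0)$ on the punctured disk. We cut $q_0$ off so close to $\partial M'$ that the energy on $M'\setminus\{|z|<1\}$ is coercive on functions vanishing on $\partial M'$.

Let $(\Lambda^L_{ij})$ be the DN form of $M'\setminus\{|z|<e^{-L}\}$. Here the index $1$ refers to $\partial M'$ and the index $2$ to the small circle. The DN form of the annulus $e^{-L}<|z|<1$ has diagonal blocks $|\mathsf D|\coth L|\mathsf D|$ and off-diagonal blocks $-|\mathsf D|/\sinh L|\mathsf D|$. Eliminating the trace on $|z|=1$, we get norm limits
\[
\Lambda_{11}^L\to\Lambda^\infty,\qquad\Lambda_{22}^L\to|\mathsf D|,\qquad e^{L|\mathsf D|}\Lambda_{21}^L\to\mathsf K\qquad(L\to\infty).
\]
Here $\mathsf Kf=-2|\mathsf D|(u|_{|z|=1})$, where $u$ is the bounded solution on the punctured surface with boundary value $f$, and $\Lambda^\infty$ is the DN form of that problem.

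By unique continuation $\mathsf K$ is injective, so $\mathsf K^*$ has dense range. Also, $\Lambda^\infty-Q_W$ is compact. Using a partition of unity in $W$, we find $\kappa$ and a continuous family of Hermitian $\Theta_W$ on $\mathsf E_\kappa$ with
\[
\|\Lambda^\infty-\mathsf K^*\Theta_W\mathsf K-Q_W\|<\delta/2 .
\]
We may assume that $\Theta_W$ is invertible. Indeed, we can double $\kappa$ and replace $\Theta_W$ by $\left(\begin{smallmatrix}\Theta_W&\delta'\\ \delta'&0\end{smallmatrix}\right)$ with $\delta'>0$ small.

\medskip
\emph{Step 2: filling the hole.} Insert the disk of Lemma \ref{disk}, dilated to radius $e^{-L}$. Restrict $p$ to a finite-dimensional space on which the submersion is a local diffeomorphism. Write $\mathsf M=\Lambda_{22}^L+Y_p$ in blocks, with $l$ standing for $\mathsf E_\kappa$ and $h$ for its complement. For small $p$ and large $L$, the inverse $\mathsf M_{hh}^{-1}$ is uniformly bounded. Put
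\[
\mathsf X=\mathsf M_{hh}^{-1}\mathsf M_{hl},\qquad\Gamma_L(p)=\mathsf M_{ll}-\mathsf M_{lh}\mathsf X .
\]
As $L\to\infty$, $\Gamma_L$ converges in $C^1$ near $p=0$ to a local diffeomorphism sending $0$ to $0$. For large $L$ we can therefore solve
\[
\Gamma_L(p)=e^{-L|\mathsf D|}\Theta_W^{-1}e^{-L|\mathsf D|}
\]
with $p$ small and continuous in $W$. Then $\mathsf M$ is invertible, so the Dirichlet problem on $M'$ is uniquely solvable. Moreover,
\[
\mathsf M^{-1}=\mathsf M_{hh}^{-1}+(1-\mathsf X)\Gamma_L^{-1}(1-\mathsf X)^* .
\]
Since $e^{-L|\mathsf D|}\mathsf Xe^{L|\mathsf D|}=\mc O(e^{-L})$, we get $e^{-L|\mathsf D|}\mathsf M^{-1}e^{-L|\mathsf D|}\to\Theta_W$. Hence the DN form $\Lambda^L_{11}-\Lambda^L_{12}\mathsf M^{-1}\Lambda^L_{21}$ of $M'$ tends to $\Lambda^\infty-\mathsf K^*\Theta_W\mathsf K$, uniformly in $W$.
\end{proof}

\section{Perturbations near the boundary}\label{s4}

Fix the data of Theorem \ref{A}. A component is of
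\begin{itemize}
\item \emph{type I} if $2\alpha\notin\mathbb Z$;
\item \emph{type II} if $2\alpha\in\mathbb Z$ and $\tau^+\neq\tau^-$;
\item \emph{type III} if $2\alpha\in\mathbb Z$ and $\tau^+=\tau^-$.
\end{itemize}
On a component of type III, let $\mc C$ be the antilinear map with $\mc Ce_\xi=e_{-\xi}$. It commutes with the model and with multiplication by real functions.

There is $p_0\in\mathbb N$ such that $|\lambda_\xi-\lambda_{\xi'}|\geq c|\xi|^{-p_0}$ for distinct large modes of one component, except when $\xi'=-\xi$ in type III. A \emph{branch} is the set of positive modes, or the set of negative modes, of a component.

\subsection{The target operator and the parameters}\label{param}
For each ordered pair $(b,b')$ of branches on different components, choose a positive mode $\eta_{bb'}$ on the component of $b$. On each component of type III, choose two further positive modes $\eta',\eta''$. We can take all these modes distinct, with
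\[
\mu_{\eta_{bb'}}\neq\mu_{\eta_{b'b}},\qquad\mu_{\eta''}>\mu_{-\eta'},\qquad\mu_{\eta'}<\mu_{-\eta''}.
\]
Let $F$ consist of the chosen modes together with, in type III, their negatives.

We modify $\diag(\mu_\xi)$ as follows. First interchange the entries at $\eta'$ and $\eta''$. Then replace the block $\diag(\mu,\mu')$ by
\[
\frac12\begin{pmatrix}\mu+\mu'&\mu-\mu'\\ \mu-\mu'&\mu+\mu'\end{pmatrix}
\]
on each pair $\{\eta_{bb'},\eta_{b'b}\}$, and on each pair $\{\xi,-\xi\}$ of type III with $0\neq\xi\notin F$. The resulting operator $\Lambda^\sharp$ has spectrum $\{\mu_\xi\}$, and $W_0:=\Lambda^\sharp-\Lambda_0$ is smoothing. Let $W^F$ be the $F\times F$ block of $W_0$. Then
\begin{equation}\label{sym}
W_0-W^F\text{ preserves each component, and commutes with $\mc C$ in type III.}
\end{equation}

We fix the integers
\[
r=|F|+3,\qquad p=2p_0+2r+7,\qquad K=100p .
\]
For a weight $\varrho(y)$, put $\|u\|_\varrho^2=\int\varrho\,(|u|^2+|\nabla u|^2)\,dx\,dy$. By \eqref{coord}, there is a continuous $\varrho=\mc O(y^\infty)$, positive for $y>0$, with the following property. If $A=A_0+iB\,dx$ and $|B|\leq1$, then the energy forms for $g$ and for $dx^2+dy^2$ on any subcollar differ by at most $\frac12\|u\|_\varrho\|u'\|_\varrho$. By Lemma \ref{weight} we choose $w$ with
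\begin{equation}\label{dom}
|\mu_\xi-\lambda_\xi|+\|\bu_\xi\|_\varrho\leq w(|\xi|)^2\quad(|\xi|\geq1),\qquad\text{and put}\quad\eps(n):=w(n)^{1/2}n^{-r}.
\end{equation}

The last choice is a large threshold $n_0$, at distance at least $c$ from all $|\xi|$. We put $d=(\log n_0)/n_0$. A mode is \emph{low} if $|\xi|<n_0$ and \emph{high} otherwise. A \emph{site} of a component is a number $n=|\xi|$, where $\xi$ is a high mode of that component.

Join two high modes if $|\lambda_\xi-\lambda_{\xi'}|\leq\min(|\xi|,|\xi'|)^{-p}$, and call the connected classes \emph{clusters}. Since $p>p_0$, a cluster meets a component in nothing, in one mode (types I and II), or in a pair $\pm n$ (type III). The operator $\Lambda^\sharp$ is block diagonal with respect to the set of low modes and the clusters.

Our perturbation depends on the following \emph{parameters}:
\begin{itemize}
\item $t_n\in[-1,1]$ for each site, and $t_n'\in[-1,1]$ for each site of type II or III;
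\item $z_n\in\mathbb C$, $|z_n|\leq1$, for each site of type III;
\item $\zeta_{\xi\xi'}\in\mathbb C$, $|\zeta_{\xi\xi'}|\leq1$, for each pair of modes in one cluster and on different components, taken in a fixed order;
\item a Hermitian matrix $W_1$ on the low modes, with $\|W_1\|\leq1$.
\end{itemize}
They form a compact convex set in the product topology. \emph{From now on all estimates are uniform in the parameters, in $n_0$ and in $n,k\geq n_0/2$, and $o(1)$ refers to $n_0\to\infty$.}

\begin{lemma}\label{h}
For high $\xi$ there are uniformly bounded vectors $h_\xi\in\mathbb C^F$, supported on the component of $\xi$ and continuous in the parameters, such that $\la W^Fh_\xi,h_{\xi'}\ra=\zeta_{\xi\xi'}$ for all pairs as above. In type III they also satisfy
\[
h_{-n}=\mc Ch_n,\qquad\la W^Fh_n,h_n\ra-\la W^Fh_{-n},h_{-n}\ra=t'_n .
\]
\end{lemma}

\begin{proof}
Consider a pair $\xi,\xi'$ on branches $b,b'$. Let $h_{\xi'}(\eta_{b'b})=1$, and let $h_\xi(\eta_{bb'})$ be $\zeta_{\xi\xi'}$ divided by the non-zero entry of $W^F$ joining these two modes. Set all other entries at positive modes to zero, except $h_n(\eta')$ and $h_n(\eta'')$ in type III. The entries at negative modes are defined by $h_{-n}=\mc Ch_n$. This gives the first identity.

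Within a component $W^F$ is diagonal. So the last expression in the lemma equals $\sum_\eta(W^F_{\eta,\eta}-W^F_{-\eta,-\eta})|h_n(\eta)|^2$. The coefficient is positive at $\eta'$ and negative at $\eta''$. We obtain the value $t_n'$ by a unique choice of $h_n(\eta'),h_n(\eta'')\geq0$ with product zero.
\end{proof}

We put $h_\xi=0$ for low $\xi$. In the rest of this section we work on one component, and $k$ runs through $\frac{2\pi}\ell\mathbb N$ unless stated otherwise.

\subsection{Oscillating potentials}
For real functions $V,B$, the potentials
\begin{equation}\label{real}
A=A_0+iB\,dx,\qquad q=q_0+V-2aB-B^2
\end{equation}
add $V+BD+DB$ to the model operator. For $f,b\in C_c^\infty((1,2))$, let $P_k[f,b]$ be this perturbation with
\[
V=2\operatorname{Re}\big(kf(ky)e^{-ikx}\big),\qquad B=2\operatorname{Re}\big(b(ky)e^{-ikx}\big).
\]
It sends the mode $\xi$ to $\eta=\xi-k$ with the multiplier $(kf+(\xi+\eta)b)(ky)$, and to $\eta=\xi+k$ with the multiplier $(k\bar f+(\xi+\eta)\bar b)(ky)$. For $Y\in[1,2]$ define
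\[
\Psi_k^\pm(Y,\theta)=u_\xi(Y/k)\,\phi_\eta(Y/k;\lambda_\xi),\qquad\xi=\pm k(1+\theta),\quad\eta=\pm k\theta .
\]
These functions are holomorphic for $|\theta|\leq\frac12$. By Lemma \ref{model} and a rescaling of \eqref{ode}, they equal $\Psi+\mc O(1/k)$ there, where
\begin{align*}
\Psi(Y,\theta)&=e^{-(1+\theta)Y}\Big(\cosh\theta Y-(1+\theta)\frac{\sinh\theta Y}\theta\Big)\\
&=e^{-Y}\sum_{i\geq0}(-2\theta)^i\Big(\frac{Y^i}{i!}-\frac{Y^{i+1}}{(i+1)!}\Big).
\end{align*}

\begin{lemma}\label{prof}
There are finite-dimensional spaces $\mc F_1,\mc F_2\subset C_c^\infty((1,2))$ with the following property. For large $k$, every $\rho\in\mathbb C$ and all polynomials $\pi^\pm$ of degree less than $r$, there is a unique $(f,b)\in\mc F_1\times\mc F_2$ such that
\begin{equation}\label{res}
\int f(Y)\,(u_{k/2}u_{-k/2})(Y/k)\,dY=\rho
\end{equation}
and, for real $|\theta|\leq\frac13$ and up to errors at most $C\|(f,b)\||\theta|^{r+2}$,
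\begin{equation}\label{leak}
\int(f+(1+2\theta)b)\Psi_k^+\,dY=\pi^+(k\theta),\qquad\int(\bar f-(1+2\theta)\bar b)\Psi_k^-\,dY=\pi^-(-k\theta).
\end{equation}
Moreover, $(f,b)=\rho\,(f_0,0)+\mc O(|\rho|/k+k^{r-1}\|\pi^\pm\|)$ for a fixed real $f_0$ with
\begin{equation}\label{f0}
\int f_0e^{-Y}dY=1,\qquad\int f_0\Psi\,dY=\mc O(\theta^{r+2}).
\end{equation}
In type III, if $\pi^-(-\eta)=\overline{\pi^+(\eta)}$ for real $\eta$, then $b=0$.
\end{lemma}

\begin{proof}
The function $e^{-Y}$ and the first $r+2$ Taylor coefficients of $\Psi$ are linearly independent. Let $\mc F_1$ be spanned by a real dual family. Let $\mc F_2$ be spanned by those of its elements that are dual to the Taylor coefficients.

Conjugate the second equation of \eqref{leak} and compare Taylor coefficients. Together with \eqref{res}, this is a square linear system. By Cauchy's estimates, its matrix is within $\mc O(1/k)$ of the one formed with $e^{-Y}$ and $\Psi$. The latter is invertible, as one sees by adding and subtracting the two equations. In type III we have $\Psi_k^+=\Psi_k^-$, and subtracting the equations gives the last claim.
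\end{proof}

\subsection{A discrete Hilbert transform}
Write $Y_<$ and $Y_>$ for the minimum and maximum of $Y,Y'$. The second order effect of the profile $f_0$ will be expressed through
\begin{multline}\label{beta}
\beta(t):=(1-2t)\sum_{\omega=|t\pm1|}\iint f_0(Y)f_0(Y')e^{-t(Y+Y')}\\
\times\Big[\frac{\sinh\omega Y_<}\omega e^{-\omega Y_>}+\frac{e^{-\omega(Y+Y')}}{\omega-t}\Big]dY\,dY',\qquad t\geq0 .
\end{multline}
The only pole of the bracket is at $t=\frac12$, and \eqref{f0} gives $\beta(\frac12)=1$. The part of the bracket that is odd in $\omega$ equals $\omega(\omega^2-t^2)^{-1}\phi(Y)\phi(Y')$, with $\phi(Y)=\cosh\omega Y-t\omega^{-1}\sinh\omega Y$. So the non-smooth part of $\beta$ at $t=1$ is a smooth multiple of $|t-1|(\int f_0\Psi(Y,t-1)\,dY)^2$. By \eqref{f0}, $\beta\in C^{10}[0,\infty)$. Since $Y,Y'\geq1$, $\beta$ and its derivatives are $\mc O(e^{-t})$.

For $k\in\frac{2\pi}\ell\mathbb Z$ put
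\[
\mathsf c_k=\frac{2\pi}\ell\big(1-(-1)^{k\ell/2\pi}\cos2\pi\alpha\big)\geq0 .
\]
This vanishes exactly when $2\alpha\in\mathbb Z$ and $k/2$ is a mode. A primed sum runs over those $k$ with $\mathsf c_k\neq0$.

\begin{lemma}\label{hilb}
There are numbers $I_k\geq0$ (for $\mathsf c_k\neq0$) and a real potential $V^0(y)=\sum_{n'}V_{n'}(y)$, the sum running over sites, such that for every high $\xi$, with $n=|\xi|$,
\begin{equation}\label{shift}
{\sum_k}'I_k\frac{\beta(n/k)}{2n-k}+\int V^0u_\xi^2\,dy=w(n)(t_n+o(1)).
\end{equation}
They are continuous in the parameters. We have $I_k\leq w(k)k^{o(1)}$, and $I_k=0$ for $k<n_0/2$. The term $V_{n'}$ is supported in $c\leq n'y\leq C\sqrt{\log n'}$, and $\|V_{n'}\|_{C^i}\leq C_iw(n')(n')^{i+1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a summation formula.} For every site $n$, summing symmetrically over $k\in\frac{2\pi}\ell\mathbb Z$, we have ${\sum}'\mathsf c_k/(2n-k)=0$. If $2\alpha\in\mathbb Z$, this holds by symmetry. Otherwise, the partial fraction expansions of $\cot$ and $1/\sin$ evaluate the sum as $\pi(\cos n\ell-\cos2\pi\alpha)/\sin n\ell=0$.

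Let $\psi$ be supported in $[\frac12,4]$, and put $\mathsf H\psi(s_0)=\mathrm{p.v.}\int\psi(s)(s_0-s)^{-1}ds$. Then
\begin{equation}\label{riem}
{\sum_k}'\mathsf c_k\frac{\psi(k/n')}{2n-k}=\mathsf H\psi(2n/n')+\mc O(\|\psi\|_{C^2}/n').
\end{equation}
Indeed, by the identity above we may subtract $\psi(2n/n')$ in the numerator. What remains is a Riemann sum for a function of total variation $\mc O(\|\psi\|_{C^2})$.

\medskip
\emph{Step 2: the numbers $I_k$.} The constant $C_*={\sum}'\mathsf c_k(2n-k)^{-2}>0$, summed over $k\in\frac{2\pi}\ell\mathbb Z$, is the same for all sites. Fix $0\leq\chi\in C_c^\infty((\frac12,4))$ equal to $1$ on $[1,3]$, and set
\[
I_k=\mathsf c_k\sum_{n'}w(n')\chi(k/n')\Big[\frac{\log^2n'}{n'}+\frac{t_{n'}}{C_*(2n'-k)}\Big].
\]
The upper bound follows from \eqref{w}. A bracket can be negative only if $|2n'-k|\leq Cn'/\log^2n'$, and then $k\geq1.9\,n_0$. In that case the negative terms have total size at most $w(k)(\log k)^{1+o(1)}$. The sites in $[0.6k,k]$ contribute at least $c\,w(k)\log^2k$. Hence $I_k\geq0$.

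Put $t=n/n'$ and $\psi_t(s)=\chi(s)\beta(t/s)$, and define
\[
\Omega_1(t)=\mathsf H\psi_t(2t),\qquad\Omega_2(t)=\frac{\mathsf H\psi_t(2t)-\mathsf H\psi_t(2)}{2C_*(1-t)} .
\]
These functions and their first six derivatives are continuous and $\mc O(e^{-t/5})$ on $[0,\infty)$. For $n\neq n'$ we use \eqref{riem} and the identity
\[
\frac1{(2n-k)(2n'-k)}=\frac1{2(n'-n)}\Big(\frac1{2n-k}-\frac1{2n'-k}\Big).
\]
For $n=n'$ we use $\psi_1(2)=1$. We find that the site $n'$ contributes to the sum in \eqref{shift} the amount $w(n')$ times
\begin{multline}\label{one}
\delta_{nn'}\Big(t_n+\mc O\Big(\frac{\log n}n\Big)\Big)+\frac{\Omega_1(t)\log^2n'+t_{n'}\Omega_2(t)}{n'}\\
+\mc O\Big(\frac{e^{-t/5}}{n'}\Big(\frac{\log^2n'}{n'}+\frac1{\la n-n'\ra}\Big)\Big).
\end{multline}

\medskip
\emph{Step 3: the potential $V^0$.} We now cancel the middle term of \eqref{one}. Write $\hat{\mathsf v}(t)=\int\mathsf v(Y)e^{-2tY}dY$, and fix a non-zero smooth $\mathsf v_0\geq0$ supported in $[0.01,0.02]$. Then $\Omega_i/\hat{\mathsf v}_0$ and its first six derivatives are $\mc O(e^{-0.16t})$. It is therefore a $C^6$ function of $e^{-0.02t}\in[0,1]$.

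By Jackson's theorem, this function is within $C(\log n')^{-3}$ of a polynomial of degree at most $\sqrt{\log n'}$. The polynomial is bounded on $[0,1]$, so its coefficients are at most $C^{\sqrt{\log n'}}=(n')^{o(1)}$. Multiplying $\hat{\mathsf v}_0$ by $e^{-0.02t}$ translates $\mathsf v_0$ by $0.01$. We thus obtain combinations $\mathsf v_{i,n'}$ of translates of $\mathsf v_0$ with
\[
|\Omega_i(t)-\hat{\mathsf v}_{i,n'}(t)|\leq C(\log n')^{-3}e^{-ct}.
\]
Set
\[
V_{n'}(y)=-w(n')\big(\mathsf v_{1,n'}(n'y)\log^2n'+t_{n'}\mathsf v_{2,n'}(n'y)\big).
\]
By \eqref{us} and \eqref{one}, the left side of \eqref{shift} differs from $w(n)t_n$ by at most
\[
Cw(n)\frac{\log n}n+C\sum_{n'}w(n')\frac{e^{-cn/n'}}{n'}\Big(\frac1{\log n'}+\frac1{\la n-n'\ra}\Big).
\]
By \eqref{w}, this is at most $w(n)(\log n)^{-1+o(1)}$.
\end{proof}

\subsection{Definition of the perturbation}\label{def}
In type II, let $\varsigma$ be the sign of $\lambda_n-\lambda_{-n}$ for large $n$, and put
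\[
B^0(y)=-\varsigma\sum_{n'}w(n')\frac{\log n'}{n'}\mathsf v_0(n'y),\qquad\Gamma(n)=2n\int|B^0|e^{-2ny}dy .
\]
By \eqref{w}, $w(n)\leq\Gamma(n)\leq w(n)n^{o(1)}$; for the lower bound, use the sites $n'\in[n,2n]$. For each site $n$ of type II set
\[
I_{2n}=|\lambda_n-\lambda_{-n}|\,\big(\Gamma(n)+\varsigma t_n'w(n)\big),\qquad\text{so that}\quad0\leq I_{2n}\leq w(n)n^{-1+o(1)}.
\]
All $I_k$ not yet defined are zero.

For $k\geq n_0/2$, let $\pi_k^\pm$ be the Lagrange polynomial with values $\eps(|\eta\pm k|)h_{\eta\pm k}(\eta)$ at the modes $\eta\in F$ of the component. Let $(f_k,b_k)$ be given by Lemma \ref{prof} with these polynomials and $\rho=\sqrt{I_k}$. Then
\begin{equation}\label{size}
(f_k,b_k)=\sqrt{I_k}\,(f_0,0)+\mc O\big(w(k)^{1/2}k^{-1+o(1)}\big).
\end{equation}
On each component we define
\[
P_1=\sum_kP_k[f_k,b_k],\qquad P_2=V^0+\begin{cases}0&\text{in type I},\\ 2B^0D&\text{in type II},\\ \sum_nP_{2n}[w(n)^{3/4}z_nf_0,0]&\text{in type III}.\end{cases}
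\]
In type III we have $b_k=0$, so $P_1$ commutes with $\mc C$.

Each term at scale $k$ is supported in $c/k\leq y\leq d/2$, and its coefficients have $C^i$ norm at most $C_iw(k)^{1/2}k^{i+2}$. So the series converge in $C^\infty$, uniformly in the parameters. The coefficients of $P_1+P_2$ are therefore continuous in the parameters, vanish to infinite order at $y=0$, and are bounded by $o(1)y^K$.

\section{The perturbed spectrum}\label{s5}

\subsection{Reduction to the collar}
Let $X=\{y\leq d\}$ and $\mc H=H^1(X)$. On $X$, write $\|\cdot\|_*$ for the norm $\|\cdot\|_{y^K}$, and $\|\cdot\|_*'$ for its dual norm. We identify forms on $\mc H$ with maps $\mc H\to\mc H^*$.

Let $W$ be the low block of $W_0$ plus $n_0^{-K/2}W_1$, extended by zero, and put $\Lambda_W=\Lambda_0+W$. With $\|W\|_{(s)}:=\|\la D\ra^sW\la D\ra^s\|$, we have
\begin{equation}\label{W}
\|W-W_0\|_{(2r+10)}=o(1),\qquad e^{|\eta|d}\leq\la\eta\ra\quad\text{for low }\eta .
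\end{equation}

Let $U=\diag u_\xi(y)$, $S=\diag s_\xi(y)$ and $\mc Kf=(U-SW)f$. The function $\mc Kf$ solves the model equation and has Cauchy data $(f,-\Lambda_Wf)$ at $y=0$. Since $US'-U'S=1$, it satisfies $\partial_yu=-Q_Wu$ at $y=d$, where
\[
Q_W=\big(-U'U^{-1}+U^{-1}W(1-U^{-1}SW)^{-1}U^{-1}\big)\big|_{y=d}.
\]
By \eqref{us} and \eqref{W}, $\|U^{-1}SW\|=\mc O(d)$. Also, $Q_W$ is Hermitian and $Q_W-|D|$ is uniformly bounded on $L^2$.

Let $\mc E$ be the model energy on $X$ plus the term $\la Q_Wu|_{y=d},u'|_{y=d}\ra$. As $d$ is small, $\mc E$ is uniformly coercive on $\{u\in\mc H:u|_{y=0}=0\}$. Let $G$ be its Green operator on this space. Its Poisson operator is $\mc K$, and its DN map is $\Lambda_W$.

We can now define the potentials on $M$. On $X$ they are given by \eqref{real} for the perturbation $P_1+P_2$. On $M'=M\setminus\{y<d\}$ they are given by Proposition \ref{dense} for the family $Q_W$. The proposition applies because the DN form of the Laplacian has principal symbol $|\xi|$ in every parametrisation of the boundary. The DN map $\Lambda=\Lambda_{g,A,q}$ is then that of the form
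\[
\mc E+P,\qquad P=P_1+P_2+E,
\]
where $E$ accounts for the error in \eqref{coord} and for $Q_W'-Q_W$. We take $\delta$ in Proposition \ref{dense} so small that $|E(u,u')|\leq\|u\|_\varrho\|u'\|_\varrho$. Then, for large $n_0$,
\begin{equation}\label{star}
\|Pu\|_*'\leq\|u\|_*,\qquad\|G\varphi\|_*\leq Cd^K\|\varphi\|_*',\qquad\|\mc Kf\|_*^2\leq\sum_\xi\max(|\xi|,n_0)^{2-K}|f_\xi|^2,
\end{equation}
where the last bound follows from \eqref{us} and \eqref{W}. In particular $\mc E+P$ is coercive on functions vanishing at $y=0$, so the Dirichlet problem on $M$ is uniquely solvable.

We have $\Lambda-\Lambda_W=\mc K^*P(1+GP)^{-1}\mc K$, and hence
\[
\pm(\Lambda-\Lambda_W)\leq2\diag\big(\max(|\xi|,n_0)^{2-K}\big).
\]
The right side commutes with $\Lambda_W$.

For a cluster $\cl$, let $n$ denote $|\xi|$ for one of its modes; the choice will not matter. Let $J_\cl$ be the convex hull of $\{\lambda_\xi\}_{\xi\in\cl}$, enlarged by $n^{-p}/3$ at both ends. By the min-max principle, $\Lambda$ has exactly $|\cl|$ eigenvalues in each $J_\cl$. It has as many eigenvalues below $n_0$ as there are low modes, and it has no others.

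Project the spectral subspace of $J_\cl$ orthogonally to $L_\cl=\operatorname{span}\{e_\xi\}_{\xi\in\cl}$. This map is invertible, as we shall see. Its unitary polar factor transports $\Lambda$ to a Hermitian matrix $H_\cl$ on $L_\cl$. Define $H_{\rm low}$ on the low modes in the same way. These matrices are continuous in the parameters, and together they carry the spectrum of $\Lambda$. Since $\Lambda_W$ has a spectral gap of fixed width at $n_0$,
\begin{equation}\label{low}
H_{\rm low}=\Lambda_W|_{\rm low}+\mc O(n_0^{4-K})=\Lambda^\sharp|_{\rm low}+n_0^{-K/2}(W_1+o(1)).
\end{equation}

\subsection{The matrix of a cluster}
Fix a cluster $\cl$ and $\sigma\in J_\cl$, and write $w=w(n)$, $\eps=\eps(n)$. Let $R_0$ act in the mode $\eta$ with kernel
\begin{equation}\label{R0}
s_\eta(y_<)u_\eta(y_>)+\mathbf 1_{\eta\notin\cl}\frac{u_\eta(y)u_\eta(y')}{\lambda_\eta-\sigma}.
\end{equation}
For $\eta\notin\cl$ this kernel equals $\phi_\eta(y_<;\sigma)u_\eta(y_>)/(\lambda_\eta-\sigma)$. For $\xi\in\cl$ put
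\[
\varphi_\xi:=P_1\bu_\xi=\sum_\eta\varphi_{\xi\eta}(y)e_\eta,\qquad\mc A_\xi(\eta):=\int\varphi_{\xi\eta}(y)\phi_\eta(y;\sigma)\,dy .
\]
The number $\mc A_\xi(\eta)$ measures the leak from $\xi$ into $\eta$. Let $\mc A_\xi$ be the vector of these numbers for low $\eta$.

\begin{prop}\label{eff}
For $\xi\in\cl$ and $\eta\in F$ we have $\mc A_\xi(\eta)=\eps\,(h_\xi(\eta)+o(1))$. For $\xi,\xi'\in\cl$, the entry $\Delta_{\xi\xi'}:=\la(H_\cl-\Lambda^\sharp)e_\xi,e_{\xi'}\ra$ satisfies
\begin{equation}\label{main}
\Delta_{\xi\xi'}=\la P_2\bu_\xi,\bu_{\xi'}\ra-\la R_0\varphi_\xi,\varphi_{\xi'}\ra+n^{-2}\la W_0\mc A_\xi,\mc A_{\xi'}\ra+o(\eps^2n^{-2}).
\end{equation}
The second term is $\mc O(wn^C)$ and the third is $\mc O(\eps^2n^{-2})$.
\end{prop}

\begin{proof}
\emph{Step 1: the sources.} Let $k=|\xi-\eta|$. The function $\varphi_{\xi\eta}$ is supported in $[1/k,2/k]$ and is bounded by $(k+n)w(k)^{1/2}k^{o(1)}e^{-ny}$. By \eqref{w} and \eqref{dom},
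\begin{equation}\label{src}
\|\varphi_\xi\|_{L^2}\leq w^{1/2}n^2,\qquad\|P_2\bu_\xi\|_{\mc H^*}\leq w^{3/4}n^C,\qquad\|E\bu_\xi\|_{\mc H^*}\leq Cw^2 .
\end{equation}
For $|\eta|\leq\sqrt n$, we use \eqref{leak} and $\sigma-\lambda_\xi=\mc O(n^{-p})$ to get
\[
\mc A_\xi(\eta)=\pi_k^{\sgn\xi}(\eta)+\mc O(\eps n^{-1}\la\eta\ra^{r+2}).
\]
This proves the first claim. In this range $|\pi_k^\pm(\eta)|\leq C\eps\la\eta\ra^r$, by the last assertion of Lemma \ref{weight}. For low $\eta$ with $|\eta|>\sqrt n$, we use \eqref{src} and the bound $\|\phi_\eta e_\eta\|_{\mc H}\leq Cn\la\eta\ra$, which holds for all low $\eta$ by \eqref{W}. Altogether,
\begin{equation}\label{Abound}
|\mc A_\xi(\eta)|\leq C\eps\la\eta\ra^{2r+7}\qquad\text{if $\eta$ is low or }|\eta|\leq\sqrt n .
\end{equation}

\medskip
\emph{Step 2: the reduced resolvent.} Let $\Pi^\perp$ be the projection onto $L_\cl^\perp$. The solution operator of the form $\mc E-\sigma\la\cdot,\cdot\ra_{\partial M}$ on $\{u\in\mc H:u|_{y=0}\perp L_\cl\}$ is
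\[
R=G+\mc K(\Lambda_W-\sigma)^{-1}\Pi^\perp\mc K^* .
\]
For high $\eta\notin\cl$ we have $|\lambda_\eta-\sigma|\geq c\min(|\eta|,n)^{-p}$, and the low block of $(\Lambda_W-\sigma)^{-1}$ is bounded. So \eqref{us} and \eqref{star} give
\begin{equation}\label{R}
\|R\|_{\mc H^*\to\mc H}\leq Cn^{p+1},\qquad\|R\varphi\|_*+\|(R\varphi)|_{y=0}\|_{L^2}\leq\tfrac12\|\varphi\|_*' .
\end{equation}

On the low modes, put $\Phi e_\eta=\phi_\eta(y;\sigma)e_\eta$ and $T=(\Lambda_W-\sigma)^{-1}-(\Lambda_0-\sigma)^{-1}$. We claim that
\begin{equation}\label{krein}
R=R_0+\Phi T\Phi^* .
\end{equation}
This is clear on high modes. For a source $\varphi$ in the low modes, supported in $y<d$, the right side solves the correct equation and boundary condition at $y=0$. Near $y=d$ it equals $U(\Lambda_0-\sigma)^{-1}\Phi^*\varphi+\Phi T\Phi^*\varphi$. Comparing Cauchy data at $y=0$ shows that this expression is $\mc K(\Lambda_W-\sigma)^{-1}\Phi^*\varphi$. So the condition at $y=d$ holds too, which proves \eqref{krein}.

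With $r_0=(\Lambda_0-\sigma)^{-1}$ we have $T=-r_0W(1+r_0W)^{-1}r_0$. On a low mode $\eta$ we have $|\sigma r_0|\leq C\la\eta\ra$ and $|\sigma r_0+1|\leq C\la\eta\ra^2/n$. So \eqref{W} yields
\begin{equation}\label{T}
\|n^2T+W_0\|_{(2r+8)}=o(1).
\end{equation}

\medskip
\emph{Step 3: the first correction.} Let $\psi_\xi=RP\bu_\xi$. We claim that
\begin{equation}\label{psi}
\|\psi_\xi\|_*=o(\eps/n),\qquad\|\psi_\xi|_{y=0}\|_{L^2}\leq Cw^{1/2}n^{p_0+2}.
\end{equation}
By \eqref{src} and \eqref{R}, we may replace $\psi_\xi$ by $R\varphi_\xi=R_0\varphi_\xi+\Phi T\mc A_\xi$. By \eqref{Abound} and \eqref{T}, $\|\Phi T\mc A_\xi\|_{\mc H}\leq C\eps/n$. Since $\|\cdot\|_*\leq d^{K/2}\|\cdot\|_{\mc H}$, this term satisfies both bounds.

The source $\varphi_\xi$ lives on one component, where the denominators in \eqref{R0} are at least $cn^{-p_0}$ in size. This gives the trace bound for $R_0\varphi_\xi$.

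For its weighted norm, the region $y\leq n^{-1/4}$ contributes at most $Cn^{-K/8}w^{1/2}n^{p+3}=o(\eps/n)$. Now consider $y\geq n^{-1/4}$. The modes $|\eta|>\sqrt n$ contribute $\mc O(w^{1/2}n^Ce^{-n^{1/4}})$ there, because the kernel carries a factor $e^{-|\eta||y-y'|}$ and the source a factor $e^{-ny'}$. A mode $|\eta|\leq\sqrt n$ of $R_0\varphi_\xi$ equals $\mc A_\xi(\eta)u_\eta/(\lambda_\eta-\sigma)$ there. By \eqref{Abound}, these modes have squared norm at most
\[
C\frac{\eps^2}{n^2}\sum_\eta\la\eta\ra^{4r+16}\int_0^dy^Ke^{-2|\eta|y}dy\leq Cd\,\frac{\eps^2}{n^2}.
\]
This proves \eqref{psi}.

\medskip
\emph{Step 4: the Schur complement.} For $f\in L_\cl$ put
\[
\mc B(\sigma)f=\Lambda_0f+(1-\Pi^\perp)\mc K^*P(1+RP)^{-1}\mc Kf,\qquad Z(\sigma)f=\big((1+RP)^{-1}\mc Kf\big)\big|_{y=0}-f .
\]
The inverse exists by \eqref{star} and \eqref{R}. Then $\mc B(\sigma)-\sigma$ is the Schur complement of $\Lambda-\sigma$ on $L_\cl$. Thus $\mc B'=-Z^*Z$, and the eigenvectors of $\Lambda$ with eigenvalue $\sigma$ are the vectors $f+Z(\sigma)f$ with $\mc B(\sigma)f=\sigma f$.

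We have $(1+RP)^{-1}\bu_\xi=\bu_\xi-\psi_\xi+RP(1+RP)^{-1}\psi_\xi$. By \eqref{R} and \eqref{psi}, it follows that $\|Z\|^2\leq Cwn^{2p_0+4}$ throughout $J_\cl$, and that
\[
\la(\mc B-\Lambda_0)e_\xi,e_{\xi'}\ra=P(\bu_\xi,\bu_{\xi'})-\la RP\bu_\xi,P\bu_{\xi'}\ra+\mc O(\|\psi_\xi\|_*\|\psi_{\xi'}\|_*).
\]
Here $P_1(\bu_\xi,\bu_{\xi'})=0$. Indeed, the only case to check is $\xi'=-\xi$ in type III, where it follows from \eqref{res} and $I_{2n}=0$. The terms containing $E$, the quadratic terms containing $P_2$, and the entries of $\Lambda^\sharp-\Lambda_0$ on $L_\cl$ are all $\mc O(w^{5/4}n^C)=o(\eps^2n^{-2})$. By \eqref{krein}, \eqref{T}, \eqref{Abound} and \eqref{psi}, we obtain \eqref{main} and the stated bounds, with $\mc B(\sigma)$ in place of $H_\cl$.

It remains to compare these two matrices. Let $f_i+Z(\sigma_i)f_i$ be an orthonormal basis of eigenvectors with eigenvalues $\sigma_i\in J_\cl$. The Gram matrix of the $f_i$ is $1+\mc O(wn^{2p_0+4})$. So the projection defining $H_\cl$ is invertible, and $H_\cl$ has orthonormal eigenvectors $\tilde f_i=f_i+\mc O(wn^{2p_0+4})$. Finally,
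\[
(\mc B(\sigma)-H_\cl)\tilde f_i=(\mc B(\sigma)-\mc B(\sigma_i))f_i+(\mc B(\sigma)-\sigma_i)(\tilde f_i-f_i)=\mc O(wn^{2p_0+4-p}).
\]
By the choice of $p$, this is $\mc O(\eps^2n^{-3})$.
\end{proof}

\subsection{Computation of the entries}

\begin{prop}\label{entries}
The following hold.
\begin{enumerate}
\item[1.] For modes of one cluster on different components, $\Delta_{\xi\xi'}=\eps^2n^{-2}(\zeta_{\xi\xi'}+o(1))$.
\item[2.] In type III, $\Delta_{n,n}-\Delta_{-n,-n}=\eps^2n^{-2}(t_n'+o(1))$ and $\Delta_{n,-n}=w^{3/4}(z_n+o(1))$.
\item[3.] With $n=|\xi|$, we have $\Delta_{\xi\xi}=w\,(t_n+o(1))$ in types I and III, and $\Delta_{\xi\xi}=w\,(t_n+t_n'\sgn\xi+o(1))$ in type II.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Item 1.} The first two terms of \eqref{main} vanish. By \eqref{sym}, only $W^F$ contributes to the third. Now apply Lemma \ref{h}.

\medskip
\emph{Item 2.} The operators $P_1$, $P_2$ and $R_0$ commute with $\mc C$, and $\mc A_{-n}=\mc C\mc A_n$. By \eqref{sym}, again only $W^F$ contributes to the difference, and Lemma \ref{h} gives the first claim. For the second, \eqref{us} and \eqref{f0} give $\la P_2\bu_n,\bu_{-n}\ra=w^{3/4}z_n(1+\mc O(1/n))$. The other terms are $\mc O(wn^C)$.

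\medskip
\emph{Item 3.} We compute $-\la R_0\varphi_\xi,\varphi_\xi\ra$, which is a sum over $k$ and $\eta=\xi\pm k$. For $\eta\neq\pm\xi$ on the component of $\xi$, we have
\[
\lambda_\eta-\sigma=(|\eta|-n)(1+\mc O(1/n)),\qquad\big||\eta|-n\big|\geq c\min(k,\la2n-k\ra).
\]
Insert \eqref{us} and \eqref{size} into \eqref{R0}, and substitute $Y=ky$. By \eqref{beta}, a frequency $k\neq2n$ contributes
\[
I_k\frac{\beta(n/k)}{2n-k}+\mc O\Big(w(k)k^{o(1)}e^{-n/k}\Big(\frac1k+\frac1n\Big)\Big(\frac1k+\frac1{\la2n-k\ra}\Big)\Big).
\]
By \eqref{w}, the errors add up to at most $wn^{-1+o(1)}$. So do the main terms with $\mathsf c_k=0$. The remaining terms, together with $\la V^0\bu_\xi,\bu_\xi\ra$, give $w(t_n+o(1))$ by Lemma \ref{hilb}.

The frequency $k=2n$ occurs in types II and III only. It contributes $o(w)$, apart from the second summand of \eqref{R0} for $\eta=-\xi$ in type II. By \eqref{res}, that summand contributes exactly
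\[
\frac{I_{2n}}{\sigma-\lambda_{-\xi}}=(\varsigma\Gamma(n)+t_n'w)\sgn\xi+o(w).
\]
The term $\varsigma\Gamma(n)\sgn\xi$ is cancelled by $2\xi\int B^0u_\xi^2\,dy=-\varsigma\Gamma(n)\sgn\xi+o(w)$. All other terms of \eqref{main} are $o(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use as coordinates the matrix $H_{\rm low}-\Lambda^\sharp|_{\rm low}$ and the independent entries $\Delta_{\xi\xi'}$. At each site of type II or III, we replace the two diagonal entries by their sum and difference. These coordinates correspond bijectively to the parameters of \S\ref{param}.

Normalise them by the scales in \eqref{low} and Proposition \ref{entries}. This gives a continuous map $\mc N$ on the parameter set such that $\mc N(\mathbf x)-\mathbf x=o(1)$, uniformly in $\mathbf x$ and in the coordinate. So for large $n_0$, the map $\mathbf x\mapsto\mathbf x-\mc N(\mathbf x)$ sends the parameter set, a product of closed unit balls, to itself. By the Schauder--Tychonoff theorem it has a fixed point.

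At this point $H_{\rm low}$ and all the $H_\cl$ equal the corresponding blocks of $\Lambda^\sharp$. Hence $\Spec(\Lambda)=\Spec(\Lambda^\sharp)=\{\mu_\xi\}$. The metric and the potentials have the boundary jets of the model, so $\Lambda$ has the full symbol of $\Lambda_0$, and the boundary datum is $\mc D$. Undoing the conformal change in \eqref{coord} does not alter $\Lambda$.
\end{proof}

\section{Unique determination}\label{s6}

\subsection{Complete invariants}
Separating branches by Diophantine arguments goes back to \cite{GPPS,LS,CS}. The proof of Item 2 is a version of the Mirsky--Newman argument used in \cite{CS}.

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Item 1.} Suppose the multisets $\Sigma_\tau$ agree. For each series $\tau$ that occurs, choose a function $\tilde\tau$ on $[0,\infty)$ with expansion $\tau$ and with $\tilde\tau(0)=0$. The family $\mu_\xi=|\xi|+\tilde\tau_j^{\pm}(|\xi|)$, for $\xi\in\Xi_j$ and $\pm\xi\geq0$, is $\mc D$-admissible. It consists of the numbers $x+\tilde\tau(x)$ with $0<x\in\Sigma_\tau$, together with half as many zeros as there are in $\bigcup_\tau\Sigma_\tau$. So $\mc D'$ produces the same multiset, and Theorem \ref{A} realises it on both surfaces.

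Conversely, suppose the spectra agree. Group the progressions $\pm\Xi_j$ of both data by commensurability of their steps. Fix a class, a common period $T$ of its members, and $x\in\mathbb R$. The points $x+iT$, $i\in\mathbb N$, are equidistributed modulo the step of every progression outside the class. So for small $\delta>0$, infinitely many of them are at distance more than $2\delta$ from all the progressions, except those in the class that contain $x$.

For large such $i$, \cite[Theorem A]{CS} describes the eigenvalues within $\delta$ of $x+iT$. On each surface there is exactly one for each of its progressions in the class containing $x$, and its expansion is $x+iT+\tau_j^\pm(x+iT)$. Along a subsequence, one fixed bijection matches the equal eigenvalues of the two surfaces. Matched progressions then have the same formal series. Summing over the classes, $x$ has the same multiplicity in $\Sigma_\tau(\mc D)$ and $\Sigma_\tau(\mc D')$.

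\medskip
\emph{Item 2.} Relabelling and reversing do not change $\Sigma_\tau$. For the converse, delete from both data the components that they share up to reversal. Suppose that something remains, and let $\ell$ be the smallest remaining length. The limit
\[
\lim_{L\to\infty}\frac{2\pi}{\ell L}\sum_{x\in\pm\Xi_j,\ 0<x<L}e^{i\ell x}
\]
is $e^{\pm2\pi i\alpha_j}$ if $\ell_j=\ell$, and $0$ if $\ell_j>\ell$. Apply this to each $\Sigma_\tau$. It follows that the formal combination
\[
e^{2\pi i\alpha}[\tau^+]+e^{-2\pi i\alpha}[\tau^-]
\]
attached to the component of length $\ell$ is the same for both data. Here it is read as zero if there is no such component. By hypothesis it is non-zero for an actual component, and it determines $(\alpha,\tau^+,\tau^-)$ up to reversal. So the data share a component of length $\ell$, a contradiction.
\end{proof}

\subsection{An example without electric potential}
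The following is an instance of Sunada's method \cite{S,GHW}, twisted by characters.

\begin{ex}\label{ex}\rm
Let $M_0$ be a Riemannian surface of genus one with two boundary circles. Its fundamental group is free on two handle loops and one boundary loop. Fix $k\geq2$, and send these loops to $\mathsf Z=\diag(e^{2\pi il/k})_{l=1}^k$, to the identity, and to the cyclic shift $\mathsf S$ of $\mathbb C^k$, respectively. This defines a flat unitary bundle on $M_0$.

The holonomy permutes the eigenlines of $\mathsf Z$ transitively, and also those of $\mathsf S$. So the bundle is, in two ways, the direct image of a flat unitary line bundle on a connected $k$-fold cover. Both line bundles are topologically trivial, so they are given by closed forms $A$ and $A'$. With $q=0$, both DN maps are unitarily equivalent to that of the bundle on $M_0$, and are therefore isospectral. The first cover has genus $k$ and two boundary components. The second has genus one and $2k$ boundary components.
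\end{ex}

\end{document}
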